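\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\ft{\mathfrak{t}}

\title{Vacuum Spacetimes with Higher Rank Killing--St\"ackel Tensors\\ and No Killing Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Lorentzian solutions of the vacuum Einstein equations which have irreducible Killing tensors of arbitrarily high rank but no Killing vector, even locally. We replace the lightlike Eisenhart lift by a lift whose null direction is only recurrent, and determine the Killing tensors of all ranks for a generic wave profile. Every compact semisimple Lie algebra $\fg$ and subalgebra $\fk$ give a vacuum spacetime whose Schouten--Nijenhuis algebra is generated exactly by the metric and the $\fk$-invariant polynomials on $\fg^*$. All of these tensors quantize without anomaly. For $\fg=\fk=\mathfrak{su}(N)$ there is no Killing vector, and there is a Killing tensor of rank $N$ which is functionally independent of all those of lower rank. A second construction gives a single 44-dimensional vacuum spacetime without Killing vectors which has irreducible Killing tensors of infinitely many ranks.
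\end{abstract}

\section{Introduction}

Geodesic motion in the Kerr metric is integrable because of Carter's constant \cite{Carter68}, which is quadratic in the momenta and is not built from isometries. More generally, a Killing--St\"ackel tensor of rank $m$ on a spacetime $(M,g)$ is a symmetric tensor obeying
\begin{equation}
\nabla^{(a}K^{b_1\dots b_m)}=0 .
\end{equation}
We identify it with the function $\cK=K^{b_1\dots b_m}p_{b_1}\cdots p_{b_m}$ on $T^*M$, which Poisson commutes with $\cH=\frac12g^{ab}p_ap_b$. These functions form a graded Poisson algebra, the Schouten--Nijenhuis algebra of the spacetime. A Killing tensor is \emph{irreducible} if it is not a polynomial in Killing tensors of lower rank. Being functionally independent of all Killing tensors of lower rank is a stronger property.

Gibbons, Houri, Kubiz\v n\'ak and Warnick \cite{GHKW} found Lorentzian spacetimes with irreducible Killing tensors of ranks three and four by taking Eisenhart lifts of integrable systems. Further examples followed \cite{GR}, and the Calogero model gives all ranks from $3$ to $n$ in $n+2$ dimensions \cite{Gal}. These metrics do not solve the vacuum equations. Cariglia and Galajinsky \cite{CG} obtained Ricci-flat examples of ranks three and four, but with two time directions. Towers of higher rank tensors also occur in generalized Lense--Thirring spacetimes \cite{LT}. Gray, Odak, Krtou\v s and Kubiz\v n\'ak \cite{GOKK} explained them as polynomials in the Killing vectors of a lower-dimensional space, most of which are not symmetries of the full metric.

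All of these spacetimes have Killing vectors, and an Eisenhart lift has one by construction. Kruglikov and Steneker \cite{KS} examined the Wils metric, which in general has none, and found no non-trivial Killing tensor up to rank six. One may therefore ask whether the vacuum equations allow hidden symmetries when there is no isometry at all. In rank two, product metrics give a trivial answer. In higher rank we know of no earlier example.

We show that such spacetimes exist in every rank, and that their whole algebra of Killing tensors can be prescribed within a large class. Let $S(\fg)^{\fk}$ be the Lie--Poisson algebra of $\fk$-invariant polynomials on $\fg^*$, and let $U(\fg)^{\fk}$ be the centralizer of $\fk$ in the enveloping algebra.

\begin{theorem}\label{T1}
Let $\fg$ be a compact semisimple Lie algebra and $\fk\subset\fg$ any subalgebra. There is an analytic Ricci-flat Lorentzian spacetime of dimension $\dim\fg+5$ such that, on every connected open subset,
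\begin{enumerate}
\item[(i)] the graded Poisson algebra of all Killing tensors is $\R[\cH]\otimes S(\fg)^{\fk}$;
\item[(ii)] the algebra of all differential operators commuting with the wave operator is $\R[\square]\otimes U(\fg)^{\fk}$.
\end{enumerate}
In particular, for each $N\ge3$ there is a vacuum spacetime of dimension $N^2+4$ with no local Killing vector, and with a Killing tensor of rank $N$ which is functionally independent of all Killing tensors of lower rank.
\end{theorem}

If we ask only for irreducibility, the dimension need not grow with the rank.

\begin{theorem}\label{T2}
There is an analytic Ricci-flat Lorentzian spacetime of dimension $44$ with no local Killing vector, and with irreducible Killing tensors of infinitely many ranks.
\end{theorem}

The quantum problem is more delicate in higher rank than in rank two. In vacuum every rank two Killing tensor gives an operator commuting with $\square$ \cite{Carter77}, whereas no such operator was found in \cite{GHKW} for the cubic tensor of the Goryachev--Chaplygin spacetime. Part (ii) of Theorem \ref{T1} shows that no anomaly of any rank occurs in the spacetimes of that theorem.

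Section 2 describes the lift and reduces its Killing equation to an equation on the space being lifted. Section 3 applies it to tops on compact Lie groups and proves Theorem \ref{T1}. Section 4 applies it to products of cones and proves Theorem \ref{T2}. Section 5 contains our conclusions, and the vacuum equations are checked in the appendix.

\section{The Walker Lift}

Let $Q$ be a connected, simply connected analytic manifold with local coordinates $z^\alpha$ and momenta $\pi_\alpha$. Fix a family of Riemannian metrics $\gamma(t)$ on $Q$, a family of vector fields $X(t,x,y)$ on $Q$, and a function $U(t,x,y,z)$, all analytic. By a \emph{profile} we mean a function
\begin{equation}\label{profile}
w=\mathrm{Re}\,f(t,x+iy),\qquad f\ \text{entire on }\mathbb{C}^2 .
\end{equation}
On $M=\R^4\times Q$ consider the Lorentzian metric
\begin{equation}\label{metric}
g=2\,dt\,\bigl[ds+y^2dx+(sx+U+w)\,dt\bigr]+dx^2+dy^2+\gamma_{\alpha\beta}\,(dz^\alpha+X^\alpha dt)(dz^\beta+X^\beta dt).
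\end{equation}
Without the term $sx$ this would be an Eisenhart lift. With it, $\p_s$ is recurrent but is not a Killing vector, and $g$ is a Walker metric of the kind studied by Gibbons and Pope \cite{GP}. The four-dimensional part belongs to the class of Kerr and Goldberg \cite{KG}. The term $y^2dx$ compensates for $sx$ in the field equations. The profile drops out of those equations because it is harmonic in $x,y$.

The geodesic Hamiltonian is
\begin{align}
\cH&=p_sp_t-(sx+w)p_s^2+\tfrac12(p_x-y^2p_s)^2+\tfrac12p_y^2+H_Q,\label{ham}\\
H_Q&=\tfrac12\gamma^{\alpha\beta}\pi_\alpha\pi_\beta-p_sX^\alpha\pi_\alpha-p_s^2U .
\end{align}
Along a geodesic with affine parameter $\lambda$ we have
\begin{equation}\label{eom}
\frac{dt}{d\lambda}=p_s,\qquad \frac{dp_s}{d\lambda}=xp_s^2,\qquad \frac{dx}{d\lambda}=p_x-y^2p_s,\qquad \frac{dy}{d\lambda}=p_y .
\end{equation}
On the invariant region $p_s>0$ we use $\mu=\cH$ as a coordinate in place of $p_t$. From now on partial derivatives on phase space are taken at fixed $\mu$. A Killing tensor is then polynomial in $\mu,p_x,p_y,\pi$ and a Laurent polynomial in $p_s$. The aim of this section is the following reduction.

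\begin{proposition}
Fix $Q,\gamma,X,U$. For a generic profile $w$, in the sense of section 2.1, every Killing tensor on a connected open subset of $M$ extends to $M$. On $p_s>0$ it has the form $\cK=k(\mu,t,p_s,z,\pi)$, where
\begin{equation}\label{reduced}
p_s\,\p_tk+xp_s^2\,\p_{p_s}k+\{k,H_Q\}_Q=0\qquad\text{for all }x,y .
\end{equation}
Here $\{\,,\}_Q$ is the Poisson bracket of $T^*Q$.
\end{proposition}

The idea is that a generic profile has as few Killing tensors as possible, so none of them can be destroyed by sending in an additional wave.

\subsection{Generic profiles}

We use the prolongation of the Killing equation \cite{BCEG,HTY}, which Kruglikov and Matveev \cite{KM} also used to study generic metrics. The Killing tensors of rank $m$ correspond linearly and bijectively to the parallel sections of a connection $\mathcal D$ on a tensor bundle $E$. The coefficients of $\mathcal D$ are polynomials in the metric, its inverse and finitely many of their derivatives. Fix a point $o\in M$ with $t=x=y=0$. We need three consequences.
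\begin{enumerate}
\item[(a)] A Killing tensor on $M$ is determined by its value in $E_o$. Those of rank $m$ therefore form a finite-dimensional space, and one which vanishes on an open set is zero.
\item[(b)] Suppose that smooth metrics $g_j$ converge to a metric $g'$ in $C^\infty$ on compact sets, and that each $g_j$ has at least $n$ linearly independent Killing tensors of rank $m$ on $M$. Then so does $g'$. Indeed, choose their values in $E_o$ orthonormal for a fixed Euclidean product, and pass to a subsequence along which these values converge. Parallel transport depends continuously on the connection, so the limits are fixed by the holonomy of the limiting connection.
\item[(c)] For an analytic metric, the holonomy algebra of $\mathcal D$ at any point is generated by the curvature of $\mathcal D$ and its covariant derivatives at that point \cite[Ch.~II, \S10]{KN}. Since $M$ is simply connected, Killing tensors on connected open subsets extend to $M$. Their values in $E_o$ are exactly the vectors annihilated by that curvature and all its derivatives at $o$.
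\end{enumerate}

Both $g$ and $g^{-1}$ are affine in $w$. Hence (c) describes the Killing tensors of rank $m$ by a linear system whose entries are polynomials in the real and imaginary parts of the Taylor coefficients of $f$. Each entry involves only finitely many of them.

Let $n_m$ be the least dimension of the solution space over all profiles. For a profile attaining it, choose a non-vanishing minor of maximal size. This minor is a non-zero polynomial, and the dimension equals $n_m$ wherever it does not vanish. We call $w$ \emph{generic} if the dimension equals $n_m$ for every $m$.

Generic profiles exist. Choose the real and imaginary parts of the coefficients of $t^j\zeta^l$ in $f(t,\zeta)$ independently and uniformly in $[0,1/(j!\,l!)]$. Then $f$ is entire, and with probability one none of the countably many chosen minors vanishes.

\subsection{Passage through a pulse}

Let $w$ be generic. Fix a rank $m$, a time $t_0$ and a real harmonic polynomial $\phi(x,y)$. Put $\chi(t)=\delta^{-1}\chi_1((t-t_0)/\delta)$, where $\chi_1$ is smooth, has unit integral and is supported in $(-1,1)$. Let $g_\delta$ be the metric (\ref{metric}) with $w$ replaced by $w+\chi\phi$.

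The function $\chi$ is a limit of real polynomials $\chi^{(j)}$ in $C^\infty$ on compact intervals. Each $w+\chi^{(j)}\phi$ is a profile, so its metric has at least $n_m$ independent Killing tensors of rank $m$. By (b), so has $g_\delta$.

In the region $t<t_0-\delta$ we have $g_\delta=g$. By (a) the Killing tensors of $g_\delta$ restrict injectively to this region, and by (c) the region carries exactly $n_m$ independent ones. The restriction is therefore bijective. Thus \emph{every} Killing tensor $\cK$ of $g$ continues through the pulse. It emerges in the region $t>t_0+\delta$, again by (c), as the restriction of a Killing tensor $\cK_\delta$ of $g$.

Now let $\delta\to0$. On $p_s>0$ we may parametrize geodesics by $t$. At fixed $\mu$, the only effect of the pulse on Hamilton's equations is to add
\begin{equation}
-\chi\phi\ \text{ to }\ \frac{ds}{dt},\qquad \chi p_s\phi_x\ \text{ to }\ \frac{dp_x}{dt},\qquad \chi p_s\phi_y\ \text{ to }\ \frac{dp_y}{dt}.
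\end{equation}
Let $Z=\{t=t_0,\ p_s>0\}\subset T^*M$. Define a map $S_\delta$ of $Z$ by following the geodesics of $g$ back to $t_0-\delta$, then those of $g_\delta$ forward to $t_0+\delta$, and finally those of $g$ back to $t_0$. By construction $\cK_\delta\circ S_\delta=\cK$.

In the rescaled time $(t-t_0)/\delta$, all terms of the equations other than the three above are $O(\delta)$ on compact sets. Hence $S_\delta$ and its inverse are defined on any given compact set for small $\delta$. They converge there to $T_\phi$ and $T_{-\phi}$, where
\begin{equation}
T_\phi:\ (s,p_x,p_y)\mapsto(s-\phi,\ p_x+p_s\phi_x,\ p_y+p_s\phi_y)
\end{equation}
and the other coordinates are unchanged. This is Penrose's junction condition for an impulsive wave \cite{Penrose}.

Let $V$ be the space of restrictions to $Z$ of the rank $m$ Killing tensors of $g$. It is finite-dimensional, and so it is closed under pointwise limits. Since $\cK_\delta\to\cK\circ T_{-\phi}$ pointwise on $Z$, we obtain $\cK\circ T_{-\phi}\in V$. Replacing $\phi$ by $-\epsilon\phi$ and differentiating at $\epsilon=0$ gives
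\begin{equation}\label{melnikov}
-\phi\,\p_s\cK+p_s\bigl(\phi_x\,\p_{p_x}\cK+\phi_y\,\p_{p_y}\cK\bigr)\ \in\ V
\end{equation}
for every harmonic polynomial $\phi$.

\subsection{Reduction to $Q$}

Write $\phi=\mathrm{Re}\,q(x+iy)$ with $q\in\mathbb{C}[\zeta]$. For fixed $\cK$, the expression (\ref{melnikov}) is a real-linear map from $\mathbb{C}[\zeta]$ to the finite-dimensional space $V$. The polynomials $q$ for which it annihilates both $q$ and $iq$ form a complex subspace of finite codimension.

Take two linearly independent elements of this subspace. At a point where their Wronskian is non-zero, a complex combination of them has any prescribed value and derivative. So (\ref{melnikov}) vanishes at that point for arbitrary values of $\phi,\phi_x,\phi_y$. The Wronskian has finitely many zeros and $t_0$ was arbitrary, so by continuity
\begin{equation}
\p_s\cK=\p_{p_x}\cK=\p_{p_y}\cK=0 .
\end{equation}
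By (\ref{eom}), the conservation of $\cK$ now reads
\begin{equation}
p_s\,\p_t\cK+(p_x-y^2p_s)\,\p_x\cK+p_y\,\p_y\cK+xp_s^2\,\p_{p_s}\cK+\{\cK,H_Q\}_Q=0 .
\end{equation}
The variables $p_x$ and $p_y$ occur here only where they are displayed. Their coefficients give $\p_x\cK=\p_y\cK=0$, and what remains is (\ref{reduced}). This proves the Proposition.

\section{Lift of Tops on a Compact Lie Group}

\subsection{The spacetime}

Let $G$ be the compact simply connected group with Lie algebra $\fg$, and let $d=\dim G$. A suitable negative multiple of the Killing form gives a bi-invariant metric $\sigma$ with $\mathrm{Ric}=(d-1)\sigma$. Its geodesic flow generalizes the motion of a spherical top. We take for $Q$ the Ricci-flat cone
\begin{equation}
Q=\R_+\times G,\qquad \gamma=dr^2+r^2\sigma .
\end{equation}
For $a\in\fg$ let $L_a$ and $R_a$ be the generators of left and right translations, with momenta $J_a$ and $J'_a$. Signs are chosen so that $\{J_a,J_b\}=J_{[a,b]}$. Both vector fields are Killing vectors of $\gamma$, with squared length $r^2|a|^2$, where $|a|^2=\sigma(a,a)$.

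Choose an analytic curve $\xi(t)$ which spans $\fk$, and a nowhere vanishing analytic curve $\eta(t)$ which spans $\fg$. Curves of the form $\sum_je^{jt}e_j$, with $e_j$ a basis, will do. Set
\begin{equation}\label{topdata}
X=x\,L_{\xi(t)}+y\,R_{\eta(t)},\qquad U=\tfrac13y^4-c(t)\,r^4,\qquad c(t)=\frac{|\xi(t)|^2+|\eta(t)|^2}{8(d+3)}>0 .
\end{equation}
The appendix shows that the metric (\ref{metric}), of dimension $d+5$, is then Ricci flat. We take $w$ generic.

In Kaluza--Klein terms, $X\,dt$ is a pair of Coleman's non-abelian plane waves \cite{Coleman}. The conservation of Casimirs in a gauge field is familiar from the work of Kerner and Wong \cite{KW}, and it is the same mechanism as in \cite{GOKK}. The special feature of (\ref{topdata}) is that the left and right waves are polarized in orthogonal directions. Their energy density is therefore constant on $G$, so they back-react without deforming the group metric.

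\subsection{The Killing tensors}

Put $C=\gamma^{\alpha\beta}\pi_\alpha\pi_\beta=p_r^2+|J|^2/r^2$. Dropping the subscript on the bracket, equation (\ref{reduced}) becomes
\begin{equation}\label{topeq}
p_s\,\p_tk+xp_s\bigl(p_s\p_{p_s}k-\{k,J_\xi\}\bigr)-yp_s\{k,J'_\eta\}+\tfrac12\{k,C\}+c\,p_s^2\{k,r^4\}=0 .
\end{equation}
Expand $k=\sum_jk_jp_s^j$. The coefficient of $x$ gives $\{k_j,J_\xi\}=jk_j$, so $k_j$ varies exponentially with rate $j$ along the flow of $J_\xi$. The orbits of this flow lie in the compact orbits of $G$ on $T^*Q$. Hence $k_j=0$ for $j\ne0$, and $k$ is independent of $p_s$.

Separating the powers of $x$, $y$ and $p_s$ in (\ref{topeq}), we find
\begin{equation}
\p_tk=0,\qquad \{k,J_{\xi(t)}\}=\{k,J'_{\eta(t)}\}=0,\qquad \{k,r^4\}=0,\qquad\{k,C\}=0 .
\end{equation}
The equation $\{k,r^4\}=0$ says that $k$ is independent of $p_r$. The coefficient of $p_r$ in $\{k,C\}=0$ then says that $k$ is independent of $r$.

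Since $\eta$ spans $\fg$, the function $k$ is invariant under right translations. It is therefore a polynomial in $\mu$ and the $J_a$ with constant coefficients. Since $\xi$ spans $\fk$, this polynomial is $\fk$-invariant. Thus
\begin{equation}\label{topK}
\cK=\sum_j\cH^jP_j(J),\qquad P_j\in S(\fg)^{\fk} .
\end{equation}
This identity is polynomial in the momenta, so it extends from $p_s>0$ to the whole phase space.

Conversely, the Hamiltonian involves $T^*G$ only through $J_\xi$, $J'_\eta$ and $|J|^2$. Every $P\in S(\fg)^{\fk}$ commutes with these, and so it is a Killing tensor. The $J_a$ are independent coordinates on the fibres of $T^*G$, and only $\cH$ contains $p_t$, so the expression (\ref{topK}) is unique. The bracket of two such polynomials is their Lie--Poisson bracket. This proves part (i) of Theorem \ref{T1}.

The Killing vectors are the elements of degree one. They form the centralizer of $\fk$ in $\fg$, and there are none when this centralizer is zero.

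\subsection{Examples}

For $\fg=\fk=\mathfrak{su}(N)$ the dimension is $N^2+4$ and there is no Killing vector. Regard $J$ as a traceless anti-Hermitian matrix. The algebra of Killing tensors is freely generated by
\begin{equation}
\cH,\qquad \mathrm{tr}(iJ)^2,\quad \mathrm{tr}(iJ)^3,\quad\dots,\quad \mathrm{tr}(iJ)^N .
\end{equation}
The traces are functionally independent as functions of $J$, and $\cH$ is independent of them because it contains $p_t$. Every Killing tensor of rank less than $N$ is a polynomial in the generators other than the last. So $\mathrm{tr}(iJ)^N$ is functionally independent of all of them, which is the final claim of Theorem \ref{T1}. The smallest case is a 13-dimensional spacetime with a cubic Killing tensor.

For $\fg=\fk=\mathfrak{g}_2$ we obtain a 19-dimensional spacetime. Its Killing tensors are generated by the metric, one further tensor of rank two, and one of rank six.

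The brackets need not vanish. Take $\fg=\mathfrak{su}(2)^{\oplus3}$ and let $\fk$ be the diagonal subalgebra. This gives a 14-dimensional spacetime, again with no Killing vector. With the usual normalization of the three angular momenta, the generators are $\cH$, the six scalar products $\mathbf J_i\cdot\mathbf J_j$, and the irreducible cubic tensor
\begin{equation}
\mathbf J_1\cdot(\mathbf J_2\times\mathbf J_3)=\{\mathbf J_2\cdot\mathbf J_3,\ \mathbf J_1\cdot\mathbf J_2\} .
\end{equation}

\subsection{Quantum mechanics}

In this section and the next, $X$ is divergence free and $\beta=\p_t\ln\sqrt{\det\gamma}$ depends only on $t$. The wave operator of (\ref{metric}) is then
\begin{equation}\label{box}
\square=2\p_s\p_t+\beta\,\p_s-2\p_s(sx+U+w)\p_s+(\p_x-y^2\p_s)^2+\p_y^2+\Delta_\gamma-2X^\alpha\p_\alpha\p_s .
\end{equation}
For the data (\ref{topdata}) it involves $G$ only through $L_\xi$, $R_\eta$ and the Casimir operator $\Delta_\sigma$. Every element of $U(\fg)^{\fk}$, realized as a polynomial in the $L_a$, commutes with these and hence with $\square$.

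Symmetrization is $\fk$-equivariant. So if $P=P^{a_1\dots a_m}J_{a_1}\cdots J_{a_m}$ is $\fk$-invariant, with symmetric coefficients, then
\begin{equation}
\hat P=P^{a_1\dots a_m}L_{a_1}\cdots L_{a_m}\qquad\text{obeys}\qquad[\square,\hat P]=0 .
\end{equation}
The Killing tensor (\ref{topK}) is therefore the principal symbol of the symmetry operator $\sum_j(\square/2)^j\hat P_j$.

Conversely, the principal symbol of any operator commuting with $\square$ is a Killing tensor. Subtracting the operator just constructed lowers the order, and by induction the original operator lies in $\R[\square]\otimes U(\fg)^{\fk}$. The uniqueness of (\ref{topK}), applied to principal symbols, shows that there are no further relations. This proves part (ii) of Theorem \ref{T1}.

\section{Products of Cones: Killing Tensors of Infinitely Many Ranks}

On a cone the dilatation $D=rp_r$ grows linearly along geodesics, and so it acts as a clock. Comparing the clocks on two factors of a product gives a cubic Killing tensor, as in an example of Matveev and Nikolayevsky \cite{MN}. We shall use eight clocks with time-dependent rates. This leads to a group action of the kind introduced by Nagata in his counterexample to Hilbert's fourteenth problem \cite{Nagata}.

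\subsection{The spacetime}

Let $\Sigma$ be a smooth cubic surface in $\mathbb{CP}^3$. It is simply connected and has no non-zero holomorphic vector field. It carries a K\"ahler--Einstein metric $\sigma$ with $\mathrm{Ric}=3\sigma$ \cite{Tian}, which is analytic \cite{DK}. Killing vectors of a compact K\"ahler manifold are holomorphic, so $\Sigma$ has none.

The five-dimensional Ricci-flat cone $dr^2+r^2\sigma$ has no Killing vector either. For a vector field $\psi\,\p_r+Y$, the radial and mixed Killing equations give $\p_r\psi=0$ and $Y=Y_0+r^{-1}\nabla\psi$, with $Y_0$ independent of $r$. The remaining equations say that $Y_0$ is a Killing vector of $\Sigma$ and that $\nabla\nabla\psi=-\psi\sigma$. By Obata's theorem \cite{Obata}, $\psi\neq0$ would force $\Sigma$ to be a round sphere. So $\psi$ and $Y_0$ both vanish.

Let $Q$ be the product of eight copies of this cone. On the $i$th copy, denote the metric by $\gamma_i$, the radial variables by $r_i,p_i$, and the squared momentum by $C_i$. Put $D_i=r_ip_i$. Then
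\begin{equation}\label{sl2}
\{r_i^2,C_i\}=4D_i,\qquad\{D_i,C_i\}=2C_i,\qquad\{r_i^2,D_i\}=2r_i^2 ,
\end{equation}
so we have eight commuting copies of $\mathfrak{sl}_2$.

Let $\ft\subset\R^8$ be the four-dimensional kernel of the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}
1&0&0&0&1&-2&1&-6\\
0&1&0&0&1&2&-4&-8\\
0&0&1&0&1&1&-3&-7\\
0&0&0&1&1&-3&4&-4
\end{pmatrix}.
\end{equation}
We use the following theorem of Totaro \cite{Totaro}, an explicit case of a construction of Mukai \cite{Mukai}. \emph{The ring $\mathcal N$ of real polynomials in $p_1,\dots,p_8,r_1,\dots,r_8$ which are invariant under}
\begin{equation}\label{nagata}
r_i\mapsto r_i+\tau_ip_i,\qquad p_i\mapsto p_i,\qquad\tau\in\ft,
\end{equation}
\emph{is not finitely generated.}

Define a curve $\tau(t)$ in $\ft$ by
\begin{equation}
(\tau_5,\tau_6,\tau_7)=(e^t,e^{2t},e^{3t}),\qquad\tau_8=2(1+\tau_5+\tau_6+\tau_7),
\end{equation}
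with $\tau_1,\dots,\tau_4$ determined by (\ref{matrix}). The curve spans $\ft$, and all eight of its components are positive. With $a_i=\tau_i^{-1/2}$ and a dot for $\p_t$, set
\begin{equation}\label{conedata}
\gamma=\sum_ia_i^2\gamma_i,\quad X=0,\quad U=\tfrac13y^4-\tfrac12\alpha x^2-\tfrac16\beta x^3,\quad \alpha=5\sum_i\frac{\ddot a_i}{a_i},\quad\beta=5\sum_i\frac{\dot a_i}{a_i}.
\end{equation}
The appendix shows that the resulting 44-dimensional metric (\ref{metric}) is Ricci flat. We again take $w$ generic.

\subsection{The Killing tensors}

Equation (\ref{reduced}) now reads
\begin{equation}
p_s\,\p_tk+xp_s^2\,\p_{p_s}k+\tfrac12\sum_i\tau_i(t)\{k,C_i\}=0 .
\end{equation}
The coefficient of $x$ gives $\p_{p_s}k=0$, and the coefficient of $p_s$ then gives $\p_tk=0$. Since $\tau(t)$ spans $\ft$, the algebra of Killing tensors is $\R[\cH]\otimes\mathcal P$. Here $\mathcal P$ consists of the functions $P$ on $T^*Q$, polynomial in the momenta, for which
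\begin{equation}\label{Pdef}
\sum_i\tau_i\{P,C_i\}=0\qquad\text{for all }\tau\in\ft .
\end{equation}
For example, each row $(c_1,\dots,c_8)$ of (\ref{matrix}) gives a conserved quantity $\sum_ic_iD_i/C_i$. Clearing its five denominators produces a Killing tensor of rank nine.

There is no Killing vector. Suppose that $P=\sum_iP_i$ solves (\ref{Pdef}), with $P_i$ linear in the momenta of the $i$th cone. The part of (\ref{Pdef}) quadratic in those momenta is $\tau_i\{P_i,C_i\}=0$. For fixed points in the other factors, $P_i$ is thus a Killing vector of the cone, and so it vanishes.

To find tensors of high rank, we restrict to radial motion. In each factor fix a point of $\Sigma$ and set the momenta along $\Sigma$ to zero. The resulting submanifold is preserved by the flows of all the functions in (\ref{sl2}), and on it $C_i=p_i^2$.

The restriction of any $P\in\mathcal P$ is annihilated by $\sum_i\tau_ip_i\p_{r_i}$ for all $\tau\in\ft$. Taking $\tau$ with positive components, we see that it is a sum of Killing tensors of the flat metric $\sum_idr_i^2/\tau_i$. It is therefore polynomial in the $r_i$ as well as in the $p_i$, and it belongs to $\mathcal N$. Sending $\cH$ to zero, we obtain an algebra homomorphism
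\begin{equation}
\rho:\ \R[\cH]\otimes\mathcal P\longrightarrow\mathcal N .
\end{equation}

The group $\Gamma=(\mathbb{Z}/2)^8$ of sign changes $(r_i,p_i)\mapsto(-r_i,-p_i)$ commutes with (\ref{nagata}), so it acts on $\mathcal N$. We claim that the image of $\rho$ contains $\mathcal N^\Gamma$.

Let $\mathcal S$ be the polynomial algebra generated by all the $C_i,D_i,r_i^2$. Restriction maps $\mathcal S$ onto the ring of all $\Gamma$-invariant polynomials in the $r_i,p_i$. This map is equivariant for the algebra $\mathfrak{sl}_2^{\oplus8}$ of (\ref{sl2}), and both sides are sums of finite-dimensional representations. By complete reducibility the map has an equivariant linear section. That section takes elements annihilated by the brackets with all $\sum_i\tau_iC_i$, $\tau\in\ft$, to elements with the same property. Hence
\begin{equation}\label{onto}
\rho(\mathcal S\cap\mathcal P)\supset\mathcal N^\Gamma .
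\end{equation}

Now suppose that, for some $m$, every element of $\mathcal S\cap\mathcal P$ were a polynomial in Killing tensors of rank at most $m$. Those tensors span a finite-dimensional space, so their images under $\rho$ generate a finitely generated algebra $\mathcal B$. By (\ref{onto}),
\begin{equation}
\mathcal N^\Gamma\subset\mathcal B\subset\mathcal N .
\end{equation}
Since $\Gamma$ is finite, $\mathcal N$ is integral over $\mathcal B$, and its field of fractions is a finite extension of that of $\mathcal B$.

By Noether's theorem, the integral closure of a finitely generated domain in a finite extension of its field of fractions is a finite module over it \cite[Ch.~13]{Eisenbud}. As $\mathcal B$ is Noetherian, the submodule $\mathcal N$ would also be finite over $\mathcal B$. It would then be a finitely generated algebra, contradicting Totaro's theorem.

So the Killing tensors of rank at most $m$ never generate all the others, and irreducible ones occur in infinitely many ranks. This proves Theorem \ref{T2}.

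\subsection{Quantum mechanics}

In this case (\ref{box}) is the sum of an operator in $t,s,x,y$ and the operator $\sum_i\tau_i(t)\Delta_i$, where $\Delta_i$ is the Laplacian of $\gamma_i$. The operators
\begin{equation}
\hat C_i=\Delta_i,\qquad\hat D_i=r_i\p_{r_i}+\tfrac52,\qquad r_i^2
\end{equation}
satisfy (\ref{sl2}), with Poisson brackets replaced by minus the commutators.

Symmetrization is equivariant. It therefore sends each element of $\mathcal S\cap\mathcal P$ to an operator on $Q$ which commutes with $\sum_i\tau_i\Delta_i$ for all $\tau\in\ft$, and hence with $\square$. Together with the argument above, this shows that for every $m$ the wave operator has a symmetry whose principal symbol is not a polynomial in Killing tensors of rank at most $m$.

\section{Conclusions}

Irreducible Killing tensors of any rank are compatible with the Lorentzian vacuum equations and with the complete absence of isometries. Making the null direction of the lift recurrent removes the Killing vector which the Eisenhart construction always supplies. A generic profile then removes every constant of motion except the Hamiltonian and those deliberately built into $Q$. This allows the Killing tensors of all ranks to be determined at once. For the group manifolds it determines all symmetry operators of the wave equation as well.

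The examples have some limitations. The profile is almost any member of an explicit family, but we have not singled one out in closed form. The cones are incomplete at $r=0$, and there are always Killing tensors of rank two besides the metric. Finally, the smallest example here with a higher rank tensor and no Killing vector has dimension thirteen. When $Q$ is a point, (\ref{reduced}) shows that the Killing tensors are just the polynomials in $\cH$, so the method gives no four-dimensional example. Whether a four-dimensional vacuum spacetime without Killing vectors can have an irreducible Killing tensor of higher rank is left open.

\appendix
\section{Conventions and the vacuum equations}

Our Poisson bracket has $\{q,p\}=1$. Consider a Walker metric
\begin{equation}
g=2\,dt\,ds+h_{ij}\,dq^idq^j+2A_i\,dq^idt+(sH_1+H_0)\,dt^2 ,
\end{equation}
with $h,A,H_0,H_1$ independent of $s$, and put $F=dA$ at fixed $t$. By \cite[section 4.1]{GP}, it is Ricci flat if and only if $h$ is Ricci flat for each $t$ and
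\begin{gather}
\nabla^jF_{ij}+\p_iH_1+\nabla^j\dot h_{ij}-\p_i(h^{jk}\dot h_{jk})=0,\label{W1}\\
\nabla^2H_0=\tfrac12F^{ij}F_{ij}+2A^i\p_iH_1+H_1\nabla^iA_i+2\nabla^i\dot A_i-\tfrac12\dot h^{ij}\dot h_{ij}-h^{ij}\ddot h_{ij}-\tfrac12h^{ij}\dot h_{ij}H_1 .\label{W2}
\end{gather}
Here $\nabla$ is the connection of $h$, and $\dot h^{ij}$ is the $t$-derivative of the inverse metric.

For the metric (\ref{metric}) we have
\begin{equation}
h=dx^2+dy^2+\gamma,\qquad A=y^2dx+X^\flat,\qquad H_1=2x,\qquad H_0=2(U+w)+|X|^2 .
\end{equation}
In both of our families $h$ is Ricci flat, $\nabla^2w=0$, $\nabla^iA_i=\nabla^i\dot A_i=0$ and $2A^i\p_iH_1=4y^2$. The component $F_{xy}=-2y$ contributes $-2$ to $\nabla^jF_{xj}$, which cancels $\p_xH_1$ in (\ref{W1}). It also contributes $4y^2$ to $\frac12F^{ij}F_{ij}$.

For the data (\ref{topdata}), $\dot h=0$ and $X$ is linear in $x,y$. At fixed $t,x,y$ it is a Killing vector of the Ricci-flat metric $\gamma$, so $\nabla^\alpha X_\alpha=0$ and $\nabla^\beta\nabla_\beta X_\alpha=0$. It therefore contributes nothing to (\ref{W1}). Put
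\begin{equation}
e=|\p_xX|^2+|\p_yX|^2=\bigl(|\xi|^2+|\eta|^2\bigr)r^2 .
\end{equation}
Then
\begin{equation}
\tfrac12F^{ij}F_{ij}=4y^2+e+2\nabla_\alpha X_\beta\nabla^\alpha X^\beta,\qquad\nabla^2|X|^2=2e+2\nabla_\alpha X_\beta\nabla^\alpha X^\beta .
\end{equation}
So (\ref{W2}) reduces to $\nabla^2U=4y^2-\frac12e$. This holds for the $U$ of (\ref{topdata}), because $\nabla^2r^4=4(d+3)r^2$.

For the data (\ref{conedata}), $\dot h$ is covariantly constant at each $t$, so (\ref{W1}) holds. Moreover
\begin{equation}
h^{ij}\dot h_{ij}=2\beta,\qquad\tfrac12\dot h^{ij}\dot h_{ij}+h^{ij}\ddot h_{ij}=2\alpha .
\end{equation}
So (\ref{W2}) reduces to $\nabla^2U=4y^2-\alpha-\beta x$, which holds for the $U$ of (\ref{conedata}).

\begin{thebibliography}{99}\small
\bibitem{Carter68} B.~Carter, Commun. Math. Phys. \textbf{10} (1968) 280.
\bibitem{GHKW} G.~W.~Gibbons, T.~Houri, D.~Kubiz\v n\'ak and C.~M.~Warnick, \emph{Some spacetimes with higher rank Killing--St\"ackel tensors}, Phys. Lett. B \textbf{700} (2011) 68, arXiv:1103.5366.
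\bibitem{GR} G.~W.~Gibbons and C.~Rugina, J. Math. Phys. \textbf{52} (2011) 122901, arXiv:1107.5987.
\bibitem{Gal} A.~Galajinsky, \emph{Higher rank Killing tensors and Calogero model}, arXiv:1201.3085.
\bibitem{CG} M.~Cariglia and A.~Galajinsky, \emph{Ricci-flat spacetimes admitting higher rank Killing tensors}, arXiv:1503.02162.
\bibitem{LT} F.~Gray, R.~A.~Hennigar, D.~Kubiz\v n\'ak, R.~B.~Mann and M.~Srivastava, \emph{Generalized Lense--Thirring metrics: higher-curvature corrections and solutions with matter}, arXiv:2112.07649.
\bibitem{GOKK} F.~Gray, G.~Odak, P.~Krtou\v s and D.~Kubiz\v n\'ak, \emph{On a lower-dimensional Killing vector origin of irreducible Killing tensors}, arXiv:2504.18287.
\bibitem{KS} B.~Kruglikov and W.~Steneker, \emph{Killing tensors in Koutras--McIntosh spacetimes}, arXiv:2207.03474.
\bibitem{Carter77} B.~Carter, Phys. Rev. D \textbf{16} (1977) 3395.
\bibitem{GP} G.~W.~Gibbons and C.~N.~Pope, \emph{Time-dependent multi-centre solutions from new metrics with holonomy ${\rm Sim}(n-2)$}, arXiv:0709.2440.
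\bibitem{KG} R.~P.~Kerr and J.~N.~Goldberg, J. Math. Phys. \textbf{2} (1961) 332.
\bibitem{BCEG} T.~Branson, A.~\v Cap, M.~Eastwood and A.~R.~Gover, \emph{Prolongations of geometric overdetermined systems}, Int. J. Math. \textbf{17} (2006) 641.
\bibitem{HTY} T.~Houri, K.~Tomoda and Y.~Yasui, \emph{On integrability of the Killing equation}, arXiv:1704.02074.
\bibitem{KM} B.~Kruglikov and V.~S.~Matveev, \emph{The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta}, Nonlinearity \textbf{29} (2016) 1755.
\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I (Interscience, 1963).
\bibitem{Penrose} R.~Penrose, \emph{The geometry of impulsive gravitational waves}, in \emph{General Relativity: Papers in Honour of J.~L.~Synge} (Clarendon Press, 1972).
\bibitem{Coleman} S.~Coleman, \emph{Non-abelian plane waves}, Phys. Lett. B \textbf{70} (1977) 59.
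\bibitem{KW} R.~Kerner, Ann. Inst. H. Poincar\'e A \textbf{9} (1968) 143; S.~K.~Wong, Nuovo Cimento A \textbf{65} (1970) 689.
\bibitem{MN} V.~S.~Matveev and Y.~Nikolayevsky, \emph{Killing tensors on reducible spaces}, arXiv:2401.07620.
\bibitem{Nagata} M.~Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959) 766.
\bibitem{Tian} G.~Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990) 101.
\bibitem{DK} D.~DeTurck and J.~Kazdan, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981) 249.
\bibitem{Obata} M.~Obata, J. Math. Soc. Japan \textbf{14} (1962) 333.
\bibitem{Totaro} B.~Totaro, \emph{Hilbert's fourteenth problem over finite fields, and a conjecture on the cone of curves}, Compos. Math. \textbf{144} (2008) 1176, arXiv:0808.0695. The matrix (\ref{matrix}) appears in the section ``Examples over arbitrary fields''.
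\bibitem{Mukai} S.~Mukai, \emph{Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group}, RIMS preprint 1343 (2001).
\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry} (Springer, 1995).
\end{thebibliography}

\end{document}
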